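# A Weyl law for the fractional and the classical p-Laplacian with indefinite weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Pezzo and Quaas proved that $(-\Delta_p)^s u=\lambda g|u|^{p-2}u$ in $\mathbb R^N$ has a sequence of min-max eigenvalues $\lambda_k\to\infty$. Under weaker assumptions on $g$, we prove the exact asymptotics
$$\lambda_k\sim k^{sp/N}\Big(W\int g_+^{N/sp}\Big)^{-sp/N},$$
where $W$ does not depend on $g$. For $sp<N$ our condition on $g_+$ is necessary and sufficient. The result holds on arbitrary open sets, for all $0<s\le1$, and for the Krasnoselskii genus, the cohomological index and the cogenus. For $s=1$ and $g=1$ it proves Friedlander's conjecture that the genus eigenvalues of the $p$-Laplacian obey a Weyl law.

## 1. Introduction

### Setting

Let $N\ge1$, $1<p<\infty$, $0<s\le 1$, and put
$$d=\frac N{sp}.$$
For open $U\subset\mathbb R^N$ let
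$$E_U(u)=\int_U\int_U\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,dx\,dy\quad(s<1),\qquad E_U(u)=\int_U|\nabla u|^p\quad (s=1),$$
and write $E=E_{\mathbb R^N}$.

Let $\Omega\subset\mathbb R^N$ be open and let $g\in L^1_{\rm loc}(\Omega)$ with $g_+\not\equiv0$. Functions on $\Omega$ are extended by zero. Let $X$ be the completion of $C_c^\infty(\Omega)$ in the norm given by $\|u\|_X^p=E(u)+\int|g||u|^p$. Put
$$G(u)=\int g|u|^p,\qquad M=\{u\in X:G(u)=1\}.$$
A number $\lambda$ is an *eigenvalue* if $E'(u)=\lambda G'(u)$ for some $u\in X\setminus\{0\}$. This is the weak form of
$$(-\Delta_p)^su=\lambda g|u|^{p-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\Omega .$$

For a compact symmetric set $K\not\ni0$ in a normed space, let $i(K)$ be one of the following indices:

- the *Krasnoselskii genus*, the least $k$ for which there is an odd continuous map $K\to S^{k-1}$;
- the *Fadell–Rabinowitz cohomological index*;
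- the *cogenus*, the largest $k$ for which there is an odd continuous map $S^{k-1}\to K$.

Define
$$\lambda_k=\inf\Big\{\max_KE:\ K\subset M\text{ compact and symmetric},\ i(K)\ge k\Big\},\qquad \mathcal N(\lambda)=\#\{k:\lambda_k<\lambda\}.$$
The genus gives the classical Lusternik–Schnirelman sequence, and the cogenus gives the Drábek–Robinson sequence.

### Previous results

**The whole space, $s<1$.** Del Pezzo and Quaas [DQ, Theorems 1.1 and 1.2] obtained eigenvalues $0<\lambda_1<\lambda_2\le\dots\to\infty$, with $\lambda_1$ simple and its eigenfunction of constant sign. Their weights are bounded and satisfy one of the following:

- $sp<N$ and $g\in L^{d}$;
- $sp\ge N$ and $g=g_1-g_2$, where $0\le g_1\in L^{N_0/sp}$ for an integer $N_0>sp$, and $g_2\ge\varepsilon>0$.

For $sp<N$, Das, Kumar and Sarkar [DKS] extended this to a capacitary class of weights with locally integrable negative part. These theorems give no growth rate for $\lambda_k$.

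**Bounded domains, $s<1$, $g=1$.** For the cohomological index, Iannizzotto and Squassina [IS] proved $\mathcal N(\lambda)\gtrsim\lambda^{N/(Np-N+sp)}$. For $sp>N$ they also proved $\mathcal N(\lambda)\lesssim\lambda^{N/(sp-N)}$. They conjectured that $\mathcal N(\lambda)\asymp|\Omega|\lambda^{d}$. The note [SV] also concerns growth estimates in this setting, and I claim no priority for the mere order of growth there.

**Bounded domains, $s=1$, $g=1$.** García Azorero and Peral [GP] and Friedlander [F] proved $\mathcal N(\lambda)\asymp|\Omega|\lambda^{N/p}$, and Friedlander conjectured a Weyl law. Mazurowski [Ma] proved it for the cohomological index, and Bobkov [B1] for the cogenus. Both proofs use superadditivity of the counting function, which is not known for the genus. Bobkov [B1, Section 3] records in 2026 that the conjecture for the genus remains open.

**Special cases.** For $p=2$, Weyl laws and Cwikel–Lieb–Rozenblum (CLR) bounds belong to the linear theory; see [BG, BS, Ro, Fr]. For $N=s=1$ with indefinite weights, see [FBP].

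### New results

We use one of two hypotheses.

**(A)** $sp<N$ and $g_+\in L^{d}(\Omega)$. In this case put $r=d$ and $\mu=0$.

**(B)** $sp\ge N$ and $(g+\mu)_+\in L^r(\Omega)$ for some $\mu>0$ and some $r\in[1,\infty)$ with $r>d$.

We use the convention $0^0=1$.

**Theorem 1.** *There is a constant $W=W(N,s,p,i)\in(0,\infty)$ such that the following holds for all $\Omega$ and $g$ as above.*

*(i) With no further hypothesis,*
$$\liminf_{\lambda\to\infty}\lambda^{-d}\mathcal N(\lambda)\ge W\int_\Omega g_+^d .$$

*(ii) Under (A) or (B), $\int_\Omega g_+^d<\infty$ and*
$$\lim_{\lambda\to\infty}\frac{\mathcal N(\lambda)}{\lambda^{N/sp}}=W\int_\Omega g_+^{N/sp},\qquad\text{equivalently}\qquad\lim_{k\to\infty}\frac{\lambda_k}{k^{sp/N}}=\Big(W\int_\Omega g_+^{N/sp}\Big)^{-sp/N}.$$

*(iii) Under (A) or (B), for every $\lambda>0$,*
$$\mathcal N(\lambda)\le C(N,s,p,r)\,\lambda^d\mu^{d-r}\int_\Omega(g+\mu)_+^r .$$
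*In particular, under (A), $\lambda_k\ge c(N,s,p)\,k^{sp/N}/\|g_+\|_{N/sp}$ for every $k$.*

*(iv) Under (A) or (B), every $\lambda_k$ is a positive eigenvalue with an eigenfunction in $M$. If $s<1$, then $\lambda_1=\min_ME$ is simple, its eigenfunctions have constant sign, and $\lambda_1<\lambda_2$.*

The theorem has three main consequences.

1. **It strengthens [DQ, Theorems 1.1 and 1.2].** Their weights satisfy (A), or (B) with $\mu=\varepsilon$ and $r=N_0/sp$, and $X$ is then their space. The conclusion $\lambda_k\to\infty$ becomes an asymptotic formula, and $g$ may be unbounded. Applying the theorem to $-g$ gives the asymptotics of their negative eigenvalues.

2. **It is sharp for $sp<N$.** By (i) and (ii), $\mathcal N(\lambda)=O(\lambda^{N/sp})$ if and only if $g_+\in L^{N/sp}$.

3. **For $g=1$ it gives $\mathcal N(\lambda)\sim W|\Omega|\lambda^{N/sp}$ on every open set of finite measure.** For $s=1$ and the genus, this is Friedlander's conjectured Weyl law. For $s<1$ it is stronger than the conjecture in [IS].

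To my knowledge, for $p\ne2$ the existence of the limit in (ii) was not known for any $s<1$, even when $g=1$ on a cube. Part (iv) uses standard methods and is included because our hypotheses are weaker than those of [DQ].

The constant $W$ is characterized by (6.1). I do not evaluate it, nor decide whether it depends on the index. The theorem concerns the min-max sequences, which need not exhaust the spectrum [B2].

### Method

We compare $E-\lambda G$ from both sides, by linear maps, with direct sums of copies of *one and the same* Neumann functional on a cube. The numbers of copies on the two sides agree to leading order. Fekete's lemma then applies whether the index is subadditive or superadditive.

Bracketing for genus and cogenus goes back to [F]. Obtaining a nonlinear Weyl constant from an additivity inequality is an idea of Gromov, used in [LMN, Ma]. The covering argument in Lemma 4 is Rozenblum's [Ro], and the reduction to step weights follows [BS].

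## 2. Preliminaries

Cubes have sides parallel to the axes. We write $Q_L=(0,L)^N$, and $u_Q$ for the mean of $u$ over $Q$. Unless stated otherwise, constants $C$ depend only on $N,s,p,r$.

### Bracketing

For disjoint open sets $U_j\subset U$, clearly
$$\sum_jE_{U_j}(u)\le E_U(u).\tag{2.1}$$
For an inequality in the other direction, define for $u\in C_c^\infty(U)$
$$D_U(u)=E_U(u)+2^p\int_U\int_{\mathbb R^N\setminus U}\frac{|u(x)|^p}{|x-y|^{N+sp}}\,dy\,dx\quad(s<1),\qquad D_U=E_U\quad(s=1).$$
Then $D_{\mathbb R^N}=E$. For finitely many disjoint open sets $U_j\subset U$ and $u_j\in C_c^\infty(U_j)$,
$$D_U\Big(\sum_ju_j\Big)\le\sum_jD_{U_j}(u_j).\tag{2.2}$$
This is clear for $s=1$. For $s<1$, put $u=\sum u_j$. On the pairs $(x,y)\in U\times U$ that lie in no $U_j\times U_j$, use $|u(x)-u(y)|^p\le2^{p-1}(|u(x)|^p+|u(y)|^p)$. These pairs contribute at most
$$2^p\sum_j\int_{U_j}\int_{U\setminus U_j}\frac{|u_j(x)|^p}{|x-y|^{N+sp}}\,dy\,dx$$
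to $E_U(u)$, and (2.2) follows.

A dilation by a factor $t$ multiplies $E_U$ and $D_U$ by $t^{N-sp}$, and $\|u\|_p^p$ by $t^N$. We can therefore fix $a_0=a_0(N,s,p)$ and $\phi\in C_c^\infty(Q_{a_0})$ with
$$D_{Q_{a_0}}(\phi)-\|\phi\|_p^p=-1.\tag{2.3}$$

### Sobolev inequalities

Let $r$ be as in (A) or (B), with conjugate exponent $r'$. We use the following standard facts; see [DPV] for $s<1$.

- If $d>1$, then $\|u\|_{pd'}^p\le CE(u)$ on $C_c^\infty(\mathbb R^N)$.
- On a cube and on $\mathbb R^N$, $W^{s,p}$ embeds continuously in $L^{pr'}$.
- On the unit cube $Q$, $W^{s,p}$ embeds compactly in $L^p$, and $\|u-u_Q\|_p^p\le CE_Q(u)$.

Suppose a cube $Q$ is divided into cubes of side $\sigma$, and let $\Pi_\sigma$ replace a function by its mean on each of them. Scaling and (2.1) give
$$\|u-\Pi_\sigma u\|_{L^p(Q)}\le C\sigma^sE_Q(u)^{1/p}.\tag{2.4}$$
For $V\ge0$ and a cube $Q$ of side $\ell$, put $J(Q)=\ell^{spr-N}\int_QV^r$. Hölder's inequality and scaling give
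$$\int_QV|u-u_Q|^p\le C_0J(Q)^{1/r}E_Q(u),\qquad |u_Q|^p\int_QV\le J(Q)^{1/r}\ell^{-sp}\int_Q|u|^p,\tag{2.5}$$
where we take $C_0\ge1$.

**Lemma 2.** *Assume (A) or (B).*

*(a) $X$ is a space of functions, continuously embedded in $L^{pr'}(\mathbb R^N)$, and $E>0$ on $X\setminus\{0\}$.*

*(b) There is a constant $C_g$ such that $\|u\|_X^p\le C_gE(u)$ whenever $G(u)\ge0$.*

*(c) The natural map $X\to L^p(g_+dx)$ is compact.*

*Proof.* Here constants may depend on $g$ and $\mu$. Let $f=(g+\mu)_+1_\Omega\ge g_+$ and $u\in C_c^\infty(\Omega)$.

Under (A), $\int f|u|^p\le\|f\|_d\|u\|_{pd'}^p\le CE(u)$.

Under (B), sum (2.5) with $V=f$ over a grid of large side $\ell$. This gives
$$\int f|u|^p\le2^{p-1}\|f\|_r\,\ell^{-N/r}\big(C_0\ell^{sp}E(u)+\|u\|_p^p\big)\le CE(u)+\tfrac\mu2\|u\|_p^p .$$
Since $G(u)\le\int f|u|^p-\mu\|u\|_p^p$, we get $\frac\mu2\|u\|_p^p\le CE(u)-G(u)$.

Thus $\|\cdot\|_X$ controls the $L^{pd'}$ norm under (A) and the $W^{s,p}$ norm under (B). By lower semicontinuity of the norm under $L^p_{\rm loc}$ convergence, every Cauchy sequence converges in $\|\cdot\|_X$ to its $L^p_{\rm loc}$ limit. So $X$ is a space of functions. It contains no nonzero constant, which proves (a).

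The estimates above extend to $X$. If $G(u)\ge0$, they give $\int|g||u|^p\le2\int f|u|^p\le CE(u)$. This is (b).

For (c), approximate $g_+$ in $L^r$ by bounded functions with bounded support. Then use (a) and the compact embedding on cubes. ∎

## 3. Comparison of forms

A *form* is a continuous function $F$ on a real normed space with $F(tu)=|t|^pF(u)$ for all $t\in\mathbb R$. Put $(F_1\oplus F_2)(u_1,u_2)=F_1(u_1)+F_2(u_2)$, and write $F^{\oplus k}$ for the direct sum of $k$ copies of $F$. Write
$$F\preceq \tilde F\quad\text{if there is a bounded linear map $T$ with }\tilde F(Tu)\le F(u)\text{ for all }u.$$
This relation is transitive and compatible with direct sums. By homogeneity, it is unaffected by multiplying a form by a positive constant. Also $F^{\oplus k}\preceq F^{\oplus m}$ for $k\le m$.

Each of the three indices satisfies $i(\emptyset)=0$ and $i(S^{k-1})=k$. Each satisfies $i(K)\le i(K')$ if there is an odd continuous map $K\to K'$. The genus and the cohomological index also satisfy $i(K\cup K')\le i(K)+i(K')$. See [Ra, Propositions 7.5 and 7.7] and [PAO, Proposition 2.12]. For the cogenus, the normalization is the Borsuk–Ulam theorem.

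Define
$$i(F)=\sup\{i(K):K\subset\{F<0\}\text{ compact and symmetric}\}.$$

**Lemma 3.**

*(a) If $F\preceq\tilde F$, then $i(F)\le i(\tilde F)$.*

*(b) If $F\ge-\sum_{j=1}^m|\Lambda_j|^p$ with bounded linear functionals $\Lambda_j$, then $i(F)\le m$.*

*(c) For the genus and the cohomological index, $i(F_1\oplus F_2)\le i(F_1)+i(F_2)$. For the cogenus the reverse inequality holds.*

*(d) For $\lambda>0$, the form $F_\lambda=E-\lambda G$ on $X$ satisfies $i(F_\lambda)=\mathcal N(\lambda)$.*

*Proof.* (a) The map $T$ is odd and sends $\{F<0\}$ into $\{\tilde F<0\}$.

(b) The map $(\Lambda_1,\dots,\Lambda_m)$ is odd and sends $\{F<0\}$ into $\mathbb R^m\setminus\{0\}$.

(c) Let $K\subset\{F_1\oplus F_2<0\}$ be compact and symmetric. For small $\varepsilon>0$, it is the union of the two compact symmetric sets $K_j=\{u\in K:F_j(u_j)\le-\varepsilon\}$. Projection onto the $j$-th factor gives $i(K_j)\le i(F_j)$. This proves the first claim.

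For the cogenus, take odd continuous maps $h_j:S^{k_j-1}\to\{F_j<0\}$ and extend them $1$-homogeneously to $\mathbb R^{k_j}$. Then $(\xi_1,\xi_2)\mapsto(h_1(\xi_1),h_2(\xi_2))$ maps $S^{k_1+k_2-1}$ into $\{F_1\oplus F_2<0\}$.

(d) The odd continuous map $u\mapsto u/G(u)^{1/p}$ retracts $\{F_\lambda<0\}$ onto $M\cap\{E<\lambda\}$. Hence $i(F_\lambda)\ge k$ if and only if $\lambda_k<\lambda$. ∎

Our building block, for an integer $L\ge1$, is the Neumann form
$$B_L(u)=E_{Q_L}(u)-\int_{Q_L}|u|^p\qquad\text{on }W^{s,p}(Q_L).$$

## 4. Comparison from above

**Lemma 4.** *Suppose that either $r=d>1$ and $\tau=0$, or $d\le1\le r$, $r>d$ and $\tau>0$. Let $0\le V\in L^r(\mathbb R^N)$. Then there are $m\le C_1\tau^{d-r}\int V^r$ functionals $\Lambda_j$, each a multiple of the mean over a cube, such that*
$$\int V|u|^p\le E(u)+\tau\|u\|_p^p+\sum_{j=1}^m|\Lambda_ju|^p\qquad\text{for all }u\in C_c^\infty(\mathbb R^N).$$

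*Proof.* We use Besicovitch's covering theorem [dG, Chapter I]. Suppose each point of a set is the centre of a given closed cube, and the side lengths are bounded. Then a countable subfamily covers the set with overlap at most $b_N$.

Fix $\kappa>0$ with $2^pb_NC_0\kappa^{1/r}\le1$. For cubes with a fixed centre, $J(Q)$ is a continuous nondecreasing function of the side, and tends to $0$ with the side. If $J(Q)\le\kappa$, then (2.5) gives
$$\int_QV|u|^p\le\frac{E_Q(u)}{2b_N}+2^{p-1}|u_Q|^p\int_QV.\tag{4.1}$$

*Case $\tau>0$.* Put $\ell_0=\tau^{-1/sp}$. Every point is the centre of a cube of one of two types:

- type 1, with side $\ell_0$ and $J(Q)\le\kappa$;
- type 2, with side less than $\ell_0$ and $J(Q)=\kappa$.

Take a Besicovitch subcover and sum (4.1). The energy terms add up to at most $E(u)/2$. For type 1 cubes, (2.5) bounds the last term of (4.1) by $\frac{\tau}{2b_N}\int_Q|u|^p$. For type 2 cubes, we write that term as $|\Lambda_ju|^p$. Each type 2 cube satisfies $\kappa\le\tau^{d-r}\int_QV^r$, so there are at most $b_N\kappa^{-1}\tau^{d-r}\int V^r$ of them.

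*Case $\tau=0$.* Now $J(Q)=\int_QV^d$. By the Sobolev inequality, we may decrease $\kappa=\kappa(N,s,p)$ so that $\int_AV^d\le\kappa$ implies $\int_AV|u|^p\le E(u)/2$ for every measurable set $A$.

If $\int V^d\le\kappa$, take $m=0$. Otherwise choose a ball $A$ with $\int_AV^d>\kappa\ge\int_{\mathbb R^N\setminus A}V^d$. Each point of $A$ is the centre of a cube with $J(Q)=\kappa$ and side at most $2\operatorname{diam}A$. A Besicovitch subcover of $A$ has at most $b_N\kappa^{-1}\int V^d$ members. Sum (4.1) over them and add the estimate on $\mathbb R^N\setminus A$. ∎

**Proof of Theorem 1(iii).** Apply Lemma 4 with $V=\lambda(g+\mu)_+1_\Omega$ and $\tau=\lambda\mu$. It gives $F_\lambda\ge-\sum|\Lambda_j|^p$ on $C_c^\infty(\Omega)$. By Lemma 2(a), the $\Lambda_j$ are bounded on $X$, so the inequality holds on $X$. Now apply Lemma 3(b) and (d). ∎

**Proposition 5.** *Assume (A) or (B). Then $\int g_+^d<\infty$. For every $b>\int g_+^d$, every integer $L\ge1$ and all sufficiently large $\lambda$,*
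$$F_\lambda\preceq B_L^{\oplus\lfloor b\lambda^dL^{-N}\rfloor}.$$

*Proof.* **Step 1: reduction to a step weight.** Let $\eta>0$. We construct a finite sum $h=\sum h_j1_{P_j}$, with $h_j>0$ and disjoint cubes $P_j$, together with $V$ and $\tau$ as in Lemma 4, such that
$$g\le h+V-\tau\ \text{ on }\Omega,\qquad\int h^d\le\int g_+^d+\eta,\qquad\tau^{d-r}\int V^r\le\eta.\tag{4.2}$$

There are such step functions $h$ that satisfy the middle inequality and have $\|g_+-h\|_r$ arbitrarily small. To see this, approximate $g_+$ from below by a simple function. Then approximate its level sets in measure by disjoint finite unions of dyadic cubes.

Under (A), take $\tau=0$ and $V=(g_+-h)_+$.

Under (B), the set $S=\{x\in\Omega:g(x)>-\mu/2\}$ has finite measure by Chebyshev's inequality. Since $g_+\in L^r$ vanishes off $S$, we have $\int g_+^d<\infty$. Take $0<\tau<\mu/2$ and $V=(g_+-h)_++\tau1_S$. The first inequality in (4.2) holds, and
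$$\tau^{d-r}\int V^r\le2^{r-1}\big(\tau^d|S|+\tau^{d-r}\|g_+-h\|_r^r\big).$$
Choosing first $\tau$ and then $h$ makes this at most $\eta$.

**Step 2: bracketing.** Choose $\theta\in(0,1)$ and then $\eta>0$ so that
$$(1-\theta)^{-d}\Big(\int g_+^d+\eta\Big)+C_1\theta^{-d}L^N\eta<b.\tag{4.3}$$
Put $t_j=\lambda h_j/(1-\theta)$. Divide $P_j$, of side $a_j$, into $\lceil a_jt_j^{1/sp}/L\rceil^N$ equal cubes $Q$. Their sides $\ell_Q$ satisfy $t_j\le(L/\ell_Q)^{sp}$.

Apply Lemma 4 to $\lambda V/\theta$ and $\lambda\tau/\theta$, and use (4.2) and (2.1). On $C_c^\infty(\Omega)$, and hence on $X$, we obtain
$$F_\lambda(u)\ge(1-\theta)\sum_Q\Big(E_Q(u)-(L/\ell_Q)^{sp}\int_Q|u|^p\Big)-\theta\sum_{j=1}^m|\Lambda_ju|^p,$$
with $m\le C_1\theta^{-d}\eta\lambda^d$.

By scaling, each term of the first sum is a positive multiple of $B_L$ evaluated at a rescaled copy of $u|_Q$. Each term $-|\Lambda_ju|^p$ is a positive multiple of $B_L$ evaluated at the constant function $\Lambda_ju$. All these linear maps are bounded on $X$. Hence $F_\lambda\preceq B_L^{\oplus k}$, where
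$$k\le\Big((1-\theta)^{-d}\int h^d+o(1)\Big)\lambda^dL^{-N}+C_1\theta^{-d}\eta\lambda^d .$$
By (4.3), $k\le b\lambda^dL^{-N}$ for large $\lambda$. ∎

## 5. Comparison from below

The next lemma is the key step. It transfers a large Neumann block, with arbitrarily small loss, to a finite-dimensional space of test functions. The information lost by cutting off near the boundary is stored in bumps placed just outside the cube.

**Lemma 6.** *Let $\theta>1$. For every sufficiently large integer $L$ there is a finite-dimensional space $Z\subset C_c^\infty(Q_1)$ such that*
$$B_L\preceq\big(D_{Q_1}-\theta L^{sp}\|\cdot\|_p^p\big)\big|_Z .$$

*Proof.* Let $R\ge2$ and $L>4R$ be integers. Put $Q=Q_L$, $\delta=R^{-1}$ and $\sigma=R^{-2}$. The constants $C$ below do not depend on $R$ or $L$. For $u\in W^{s,p}(Q)$, extended by zero, write
$$e=E_Q(u)^{1/p},\qquad\nu=\|u\|_{L^p(Q)}.$$

**Step 1: cutoff.** Let
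$$\chi(x)=\min\big\{1,\ (R^{-1}\operatorname{dist}(x,\mathbb R^N\setminus Q)-1)_+\big\}.$$
This function is $R^{-1}$-Lipschitz and vanishes within distance $R$ of $\mathbb R^N\setminus Q$. It equals $1$ on $Q\setminus\Sigma$, where $\Sigma=Q\setminus[2R,L-2R]^N$. We claim that
$$E(\chi u)^{1/p}\le e+CR^{-s}\nu.\tag{5.1}$$
For $s=1$ this is the product rule. For $s<1$, use
$$|(\chi u)(x)-(\chi u)(y)|\le\min\{\chi(x),\chi(y)\}\,|u(x)-u(y)|+|\chi(x)-\chi(y)|\,(|u(x)|+|u(y)|).$$
The first term vanishes unless $x,y\in Q$. Also $\int\min\{1,|z|/R\}^p|z|^{-N-sp}dz=CR^{-sp}$. Minkowski's inequality now gives (5.1).

**Step 2: finite-rank smoothing.** Let $\rho_\delta\ge0$ be a standard mollifier supported in the ball of radius $\delta$. Then
$$E(\rho_\delta*f)\le E(f),\qquad\|\rho_\delta*f-f\|_p\le C\delta^sE(f)^{1/p},\qquad E(\rho_\delta*f)^{1/p}\le C\delta^{-s}\|f\|_p.\tag{5.2}$$
These are classical for $s=1$. For $s<1$, the first follows from convexity. The second follows from Jensen's inequality and $\rho_\delta(z)\le C\delta^{sp}|z|^{-N-sp}$. The third follows from $\|\rho_\delta(\cdot+z)-\rho_\delta\|_1\le C\min\{1,|z|/\delta\}$.

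Define
$$T_0u=\rho_\delta*(\chi\,\Pi_\sigma u)=\rho_\delta*(\chi u)+\rho_\delta*\big(\chi(\Pi_\sigma u-u)\big).$$
This is a bounded finite-rank map into $C_c^\infty(Q)$, and $\|T_0u\|_p\le\nu$. The support of $T_0u$ has distance at least $R/2$ from $\mathbb R^N\setminus Q$. Therefore $D_Q(T_0u)\le E(T_0u)+CR^{-sp}\nu^p$. Using (2.4), (5.1), (5.2) and $\sigma/\delta=R^{-1}$, we get
$$D_Q(T_0u)^{1/p}\le e+CR^{-s}(e+\nu).\tag{5.3}$$

The same estimates give $\|T_0u-\chi u\|_p\le CR^{-s}(e+\nu)$. Moreover,
$$\|u-\chi u\|_p\le\|u\|_{L^p(\Sigma)}\le\|\Pi_\sigma u\|_{L^p(\Sigma)}+C\sigma^se.$$
Hence
$$\nu\le\|T_0u\|_p+\|\Pi_\sigma u\|_{L^p(\Sigma)}+CR^{-s}(e+\nu).\tag{5.4}$$

Define $\beta>1$ by $\beta^{4+sp}=\theta$. Raise (5.3) and (5.4) to the power $p$, using $(x+y)^p\le\beta x^p+C_\beta y^p$. After enlarging $C_\beta$, we obtain
$$D_Q(T_0u)\le\beta e^p+C_\beta R^{-sp}(e^p+\nu^p),$$
$$\nu^p\le\beta\|T_0u\|_p^p+C_\beta\|\Pi_\sigma u\|_{L^p(\Sigma)}^p+C_\beta R^{-sp}(e^p+\nu^p).$$
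Fix $R$, independently of $L$, so that $(1+\beta^3)C_\beta R^{-sp}\le\beta^2-\beta$. Add $\beta^3$ times the second inequality to the first. Since $\beta^2-\beta\le\beta^3-\beta^2$, this yields
$$D_Q(T_0u)-\beta^4\|T_0u\|_p^p-\sum_{j=1}^m|\Lambda_ju|^p\le\beta^2(e^p-\nu^p)=\beta^2B_L(u).\tag{5.5}$$
Here we have written $\beta^3C_\beta\|\Pi_\sigma u\|^p_{L^p(\Sigma)}=\sum_j|\Lambda_ju|^p$, where the $\Lambda_j$ are multiples of the means over the grid cubes in $\Sigma$. Their number satisfies
$$m=|\Sigma|\sigma^{-N}\le4NR^{2N+1}L^{N-1}.$$

**Step 3: storing the boundary layer.** The cube $(L,\beta L)^N$ is disjoint from $Q$. It contains $\lfloor(\beta-1)L/a_0\rfloor^N$ disjoint cubes of side $a_0$, and for large $L$ this number is at least $m$. Put translates $\phi_1,\dots,\phi_m$ of the bump $\phi$ from (2.3) into $m$ of these cubes. Define
$$Tu=T_0u+\sum_{j=1}^m(\Lambda_ju)\,\phi_j\in C_c^\infty(Q_{\beta L}).$$
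By (2.2), (2.3) and (5.5),
$$D_{Q_{\beta L}}(Tu)-\beta^4\|Tu\|_p^p\le\beta^2B_L(u).$$
Rescale $Q_{\beta L}$ to $Q_1$, and let $Z$ be the rescaled range of $T$. Since $\beta^4(\beta L)^{sp}=\theta L^{sp}$, the lemma follows. ∎

Because $Z$ is finite-dimensional, its $L^\infty$ and $L^p$ norms are equivalent. This lets us treat weights that are only locally integrable.

**Proposition 7.** *Let $g\in L^1_{\rm loc}(\Omega)$ and $0<a<\int g_+^d\le\infty$. There is an integer $L\ge1$ such that, for all sufficiently large $\lambda$,*
$$B_L^{\oplus\lceil a\lambda^dL^{-N}\rceil}\preceq F_\lambda .$$
*The comparison map has finite rank and takes values in $C_c^\infty(\Omega)$.*

*Proof.* Choose $H<\infty$ and $\theta>1$ such that $f=\min\{g_+,H\}^d$ satisfies $\int f>\theta^{2d+2}a$. Take $L$ and $Z$ from Lemma 6. Choose $C_Z$ with $\|z\|_\infty^p\le C_Z\|z\|_p^p$ on $Z$, and put $\alpha=(1-\theta^{-1})/C_Z$.

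Almost every $x$ with $c:=g(x)>0$ is a Lebesgue point of both $g$ and $f$. All sufficiently small closed cubes $P\subset\Omega$ centred at such a point satisfy
$$\int_P|g-c|\le(1-\theta^{-1})\alpha c|P|,\qquad\int_Pf\le\theta c^d|P|.\tag{5.6}$$
By Vitali's covering theorem, countably many disjoint such cubes cover almost all of $\{g>0\}$. Hence finitely many of them, say $P_j$ with constants $c_j$, satisfy
$$\sum_jc_j^d|P_j|>\theta^{2d+1}a.\tag{5.7}$$

Let $\ell_j=L\,(\theta^2/(\lambda c_j))^{1/sp}$. As $\lambda\to\infty$, we can pack $P_j$ with $(1-o(1))|P_j|\ell_j^{-N}$ disjoint open cubes $Q$ of side $\ell_j$. Call such a cube *good* if
$$\int_Q|g-c_j|\le\alpha c_j|Q|.$$
By (5.6), the other cubes in $P_j$ have total volume at most $(1-\theta^{-1})|P_j|$. So the number of good cubes is at least
$$(\theta^{-1}-o(1))\sum_j|P_j|\ell_j^{-N}=(\theta^{-2d-1}-o(1))\,\lambda^dL^{-N}\sum_jc_j^d|P_j|.$$
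By (5.7), this is at least $\lceil a\lambda^dL^{-N}\rceil$ for large $\lambda$.

Let $Q\subset P_j$ be good, and let $Z_Q\subset C_c^\infty(Q)$ be the rescaled copy of $Z$. For $z\in Z_Q$ we have $\|z\|_\infty^p\le C_Z|Q|^{-1}\|z\|_p^p$. Therefore
$$\lambda G(z)\ge\lambda c_j(1-C_Z\alpha)\|z\|_p^p=\theta(L/\ell_j)^{sp}\|z\|_p^p.$$
By Lemma 6 and scaling, there is a bounded linear map $T_Q:W^{s,p}(Q_L)\to Z_Q$ with
$$D_Q(T_Qu)-\lambda G(T_Qu)\le B_L(u).$$
Now (2.2) with $U=\mathbb R^N$ gives
$$F_\lambda\Big(\sum_{Q\text{ good}}T_Qu_Q\Big)\le\sum_{Q\text{ good}}B_L(u_Q),$$
which is the required comparison. ∎

## 6. The Weyl law

**Proof of Theorem 1(i) and (ii).** Fix $L$. For a sufficiently fine grid, (2.4) gives $B_L(u)\ge-2^{p-1}\|\Pi_\sigma u\|_p^p$. By Lemma 3(b), $i(B_L^{\oplus k})\le k(L/\sigma)^N$.

By Lemma 3(c), the sequence $k\mapsto i(B_L^{\oplus k})$ is subadditive or superadditive. Fekete's lemma therefore allows us to define the finite numbers
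$$w(L)=\lim_{k\to\infty}\frac{i(B_L^{\oplus k})}{k},\qquad W=\inf_{L\ge1}\frac{w(L)}{L^N}.\tag{6.1}$$
The constant $W$ depends only on $N,s,p$ and the index.

For every $0<a<\int g_+^d$, Proposition 7 and Lemma 3(a), (d) give an integer $L$ with
$$\liminf_{\lambda\to\infty}\lambda^{-d}\mathcal N(\lambda)\ge a\,\frac{w(L)}{L^N}\ge aW.\tag{6.2}$$
Under (A) or (B), Proposition 5 gives $\limsup\lambda^{-d}\mathcal N(\lambda)\le b\,w(L)L^{-N}$ for every $L$ and every $b>\int g_+^d$. Hence
$$\limsup_{\lambda\to\infty}\lambda^{-d}\mathcal N(\lambda)\le W\int g_+^d.\tag{6.3}$$

It remains to show that $W>0$. Take $\Omega=Q_1$ and $g=1$, which satisfy (A) or (B). This cube contains $k=\lfloor\lambda^{1/sp}/a_0\rfloor^N$ disjoint cubes of side $a_0\lambda^{-1/sp}$. Put a rescaled copy of $\phi$ in each. By (2.2) and (2.3), $F_\lambda<0$ on the unit sphere of their span, so $\mathcal N(\lambda)\ge k$. Then (6.3) gives $W\ge a_0^{-N}>0$.

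Letting $a\uparrow\int g_+^d$ in (6.2) proves (i). Together with (6.3), this proves the first formula in (ii). The second follows by inverting the counting function. ∎

Composing Propositions 5 and 7, with $a=b$, also gives a statement that involves no index.

**Theorem 8.** *Let $(\Omega,g)$ satisfy (A) or (B). Let $\tilde\Omega\subset\mathbb R^N$ be open, and let $\tilde g\in L^1_{\rm loc}(\tilde\Omega)$ satisfy $\int\tilde g_+^{\,d}>\int g_+^d$. For all sufficiently large $\lambda$ there is a bounded finite-rank linear map $T:X\to C_c^\infty(\tilde\Omega)$ such that*
$$E(Tu)-\lambda\int\tilde g\,|Tu|^p\le E(u)-\lambda\int g|u|^p\qquad\text{for all }u\in X.$$

**Remark.** Some authors, including [IS], use closed rather than compact symmetric sets in the min-max formula. This does not change the Weyl law. Indeed, apply Theorem 8 with $\tilde g=\theta g$ and $\theta>1$. A closed symmetric set $A\subset M$ with $\sup_AE<\lambda$ is bounded, by Lemma 2(b). So $\overline{T(A)}$ is a compact symmetric subset of $\{F_{\theta\lambda}<0\}$. For large $\lambda$, the counting function defined with closed sets therefore lies between $\mathcal N(\lambda)$ and $\mathcal N(\theta\lambda)$.

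## 7. Proof of Theorem 1(iv)

Assume (A) or (B). Lemma 2(b) gives $\lambda_1>0$, and part (i) gives $\lambda_k<\infty$ for every $k$. The space $X$ is isometric to a closed subspace of an $L^p$ space with Euclidean values. Hence $X$ is uniformly convex, and $E$, $G$ and $\|\cdot\|_X^p$ are of class $C^1$.

### Compactness

Let $c>0$, and let $(u_n)$ be bounded in $X$ with $F_c'(u_n)\to0$. We show that a subsequence converges. Pass to a subsequence with $u_n\rightharpoonup u$. The functional
$$\Psi(v)=E(v)+c\int|g||v|^p=F_c(v)+2c\int g_+|v|^p$$
is the $p$-th power of an equivalent uniformly convex norm. By Lemma 2(c), $\langle\Psi'(u_n),u_n-u\rangle\to0$. Convexity gives $\limsup\Psi(u_n)\le\Psi(u)$. Hence $u_n\to u$ in $X$.

### Each $\lambda_k$ is an eigenvalue

We use the equivariant quantitative deformation lemma [Wi, Lemmas 2.3 and 3.1] in the following form.

> Let $\Phi\in C^1(X)$ be even, let $A\subset X$ be symmetric, and let $t\in\mathbb R$ and $\varepsilon,\delta>0$. Suppose that $\|\Phi'(u)\|\ge8\varepsilon/\delta$ whenever $\operatorname{dist}(u,A)\le2\delta$ and $|\Phi(u)-t|\le2\varepsilon$. Then there is an odd continuous map $\eta:X\to X$ with $\|\eta(u)-u\|_X\le\delta$ and $\eta(A\cap\{\Phi\le t+\varepsilon\})\subset\{\Phi\le t-\varepsilon\}$.

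Put $c=\lambda_k$ and $A=M\cap\{E\le2c\}$. This set is bounded, and $\|u\|_X\ge1$ on it. Multiplying $-G/E$ by a cutoff near the origin gives an even $\Phi\in C^1(X)$ that equals $-G/E$ for $\|u\|_X\ge1/2$.

Suppose that $c$ has no eigenfunction in $M$. We claim there is $\delta\in(0,1/4)$ such that $\|\Phi'(u)\|\ge\delta$ whenever $\operatorname{dist}(u,A)\le2\delta$ and $|\Phi(u)+1/c|\le\delta$. Otherwise, since $\Phi'=(GE'-EG')/E^2$, there would be a bounded sequence with
$$G(u_n)\to1,\qquad E(u_n)\to c,\qquad F_c'(u_n)\to0.$$
A subsequence would converge to an eigenfunction in $M$.

Apply the deformation lemma with $t=-1/c$ and $\varepsilon=\delta^2/8$. Choose a compact symmetric $K\subset M$ with $i(K)\ge k$ and with $\max_KE$ so close to $c$ that $K\subset A\cap\{\Phi\le t+\varepsilon\}$. On $\eta(K)$ we have $G/E\ge1/c+\varepsilon$. Radial projection of $\eta(K)$ onto $M$ gives a compact symmetric set of index at least $k$ on which $\max E<c$. This contradicts the definition of $\lambda_k$.

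### The first eigenvalue for $s<1$

We use the hidden convexity argument; compare [FP]. Since $\lambda_1=\inf_ME$, we have $F_{\lambda_1}\ge0$ on $X$. Every eigenfunction for $\lambda_1$ is a zero of $F_{\lambda_1}$.

For $u,v\in X$ put $w=(|u|^p+|v|^p)^{1/p}$. The reverse triangle inequality for the $\ell^p$ norm on $\mathbb R^2$ gives
$$|w(x)-w(y)|^p\le|u(x)-u(y)|^p+|v(x)-v(y)|^p.\tag{7.1}$$
By strict convexity of this norm, equality forces $(u(x),v(x))$ and $(u(y),v(y))$ to lie on a common ray from the origin.

We have $w\in X$. For $u,v\in C_c^\infty(\Omega)$ this follows by mollification, since $w$ is Lipschitz with compact support in $\Omega$. The general case follows by approximation, using (7.1) and reflexivity.

Suppose $u$ and $v$ are nonzero zeros of $F_{\lambda_1}$. Since $G(w)=G(u)+G(v)$,
$$0\le F_{\lambda_1}(w)\le F_{\lambda_1}(u)+F_{\lambda_1}(v)=0.$$
So equality holds in (7.1) almost everywhere. Thus $(u,v)$ takes its values almost everywhere in a single ray. Hence $u$ and $v$ are proportional, and each has constant sign.

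Finally, let $u_1$ be a first eigenfunction, and choose $\Lambda\in X^*$ with $\Lambda u_1\ne0$. Every compact symmetric set of index at least $2$ meets $\ker\Lambda$. If $\lambda_2=\lambda_1$, there are therefore $v_n\in M\cap\ker\Lambda$ with $E(v_n)\to\lambda_1$.

By Lemma 2(b), a subsequence converges weakly to some $v\in\ker\Lambda$. By Lemma 2(c) and weak lower semicontinuity, $G(v)\ge1$ and $E(v)\le\lambda_1$. So $v$ is a nonzero zero of $F_{\lambda_1}$, and hence a nonzero multiple of $u_1$. This contradicts $\Lambda v=0$. Therefore $\lambda_1<\lambda_2$. ∎
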